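\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Uc}{\mathcal U}
\newcommand{\g}{\mathfrak g}
\newcommand{\wt}{\widetilde}
\newcommand{\dbcoh}{D^b\operatorname{Coh}}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\length}{length}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
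\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{A Torelli theorem for roofs of projective bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kapustka and Rampazzo proved that the Calabi--Yau varieties $Y$ and $\wt Y$ defined by a hyperplane section of a roof have Hodge isometric transcendental lattices, and recovered in this way Mukai duality for K3 surfaces of degree 12. We prove a converse for all roofs for which $\dim Y$ is large enough: the cup product on first order deformations of any smooth $Y$ determines the roof and its hyperplane section. Hence a variety arising from a roof which is derived equivalent to $Y$ is isomorphic to $Y$ or to $\wt Y$, and the same holds for Hodge equivalence when $Y$ is very general. We also settle the remaining cases of the statement that a general pair of dimension at least three is not birational.
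\end{abstract}

\maketitle

\section{Introduction}

A very general K3 surface of degree 12 has exactly one Fourier--Mukai partner besides itself, its Mukai dual \cite{mukai, oguiso}. This statement has three parts: the two surfaces are equivalent, they are not isomorphic, and there is no third one. It is natural to ask which of them persist in higher dimension, where the Torelli theorem for K3 surfaces is not available.

A setting for this question was provided by Kapustka and Rampazzo \cite{kr}. They associate a pair $(Y,\wt Y)$ of Calabi--Yau varieties to a hyperplane section of a roof in the sense of Kanemitsu \cite{kanemitsu}, and they construct a Hodge isometry between the transcendental lattices. In dimension two they deduce derived equivalence, and they show that a very general pair is not isomorphic. They conjecture derived equivalence in every dimension. Rampazzo and Zhang have recently proved that Kanemitsu's list of roofs is complete; by their work and the earlier papers it builds on, the two varieties always have isomorphic rational Chow motives, and they are derived equivalent up to dimension seven \cite[Theorems A, C and D]{rz}. A general pair of dimension at least three is known to be non-birational in the types $G_2$ \cite{imou}, $A^G$ \cite{kr19, rampazzo}, $C$ and $F_4$ \cite{noden}, and $D_5$ \cite{rx}. To our knowledge, the third part of the question has not been answered for any roof with $\dim Y\geq 3$.

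In this paper we answer it, within the class of varieties arising from roofs, for all but finitely many of these roofs. We show that if $\dim Y$ is large, then the kernel of the cup product $\sym^2H^1(Y,\Tc_Y)\to H^2(Y,\wedge^2\Tc_Y)$ determines the unordered pair $\{Y,\wt Y\}$ (Theorem \ref{main}). No generality assumption is made on $Y$. It follows that the duality defined by the roof is the only possible source of non-isomorphic derived equivalent varieties in these families, and that it accounts exactly for the failure of the generic Torelli theorem. We also prove non-birationality in type $D_r$ for all $r\geq 6$, a case left open in \cite[Section 1]{noden}. This extends the non-isomorphism theorem of \cite{kr} to every roof with $\dim Y\geq 3$ (Theorem \ref{nonbirational}).

The plan of recovering an equation from a Jacobian ring goes back to Donagi \cite{donagi}. Its use for derived categories, through Hochschild cohomology, is due to Huybrechts and Rennemo \cite{hr}; see \cite{lz, ouchi} for recent categorical Torelli theorems for projective hypersurfaces. In the Calabi--Yau case Donagi's symmetrizer construction produces no new graded pieces. For very general hypersurfaces of large degree, Voisin \cite{voisin} overcame this by studying the variation of Hodge structure to higher order. Our argument is of first order. An isomorphism of Jacobian rings preserves the quadratic equations of the roof up to an error lying in a space of controlled dimension. By means of a valuation and an estimate from additive combinatorics, we show that the error vanishes on subspaces of small codimension. Clifford relations then produce a pure spinor over the function field, and this gives the isomorphism of roofs.

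Section \ref{statements} contains the definitions and the statements. In Section \ref{pairings} we prove the result on bilinear pairings which removes the errors. Section \ref{jacobian} describes the Jacobian ring in low degree, and Section \ref{reconstruction} reconstructs the roof from it. The consequences for Hodge structures and derived categories are drawn in Section \ref{hodge}. Section \ref{typeD} treats the pairs of type $D_r$.

\section{Calabi--Yau pairs and their partners}\label{statements}

All varieties are defined over $\CC$, and $\PP(V)$ is the space of lines in $V$.

\begin{definition}[{\cite[Definition 0.1, Proposition 1.5]{kanemitsu}}]
A roof of rank $r$ is a Fano manifold $X$ of Picard number two with two $\PP^{r-1}$-bundle structures $\pi:X\to B$ and $\wt\pi:X\to\wt B$, and with a line bundle $\Lc$ which has degree one on the lines in the fibers of both.
\end{definition}

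The bundles $\Ec=\pi_*\Lc$ and $\wt\Ec=\wt\pi_*\Lc$ are ample of rank $r$, with anticanonical determinant. An element $s$ of
\[
V=H^0(X,\Lc)=H^0(B,\Ec)=H^0(\wt B,\wt\Ec)
\]
has zero loci $M\subset X$, $Y\subset B$ and $\wt Y\subset\wt B$. The divisor $M$ is smooth if and only if $Y$, or equivalently $\wt Y$, is smooth of codimension $r$. We always assume this, and we call $(Y,\wt Y)$ the \emph{Calabi--Yau pair} of $(X,M)$. Let $d=\dim Y$. By Sommese's Lefschetz theorem \cite[Section 7.1]{lazarsfeld}, the restriction $H^i(B,\ZZ)\to H^i(Y,\ZZ)$ is bijective for $i<d$. As in \cite{kr}, the transcendental lattice $T_Y\subset H^d(Y,\ZZ)$ is the orthogonal of the algebraic classes. Tangent bundles are denoted by $\Tc$.

By \cite[Theorem A]{rz}, a roof with $d>0$ is of type $F_4$, $G_2$ or $G_2^\dagger$, or it belongs to one of three series:
\begin{equation}\label{series}
\begin{array}{c|c|c|c|c}
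\text{type} & G & X & \text{bases} & d\\ \hline
A^G_{2r-2} & SL(2r-1) & F(r-1,r;2r-1) & G(r-1,2r-1),\ G(r,2r-1) & r(r-2)\\
C_{3r/2-1} & Sp(3r-2) & IF(r-1,r;3r-2) & IG(r-1,3r-2),\ IG(r,3r-2) & r(3r-5)/2\\
D_r & Spin(2r) & OG(r-1,2r) & OG(r,2r)_\pm & r(r-3)/2
\end{array}
\end{equation}
This is our only use of \cite{rz}. Without it, the results below hold for the roofs of Kanemitsu's list.

\begin{definition}
Let $\Qc(Y)$ be the kernel of the cup product $\sym^2H^1(Y,\Tc_Y)\to H^2(Y,\wedge^2\Tc_Y)$. We call $Y$ and $Y'$ infinitesimally equivalent if some linear isomorphism $H^1(Y',\Tc_{Y'})\to H^1(Y,\Tc_Y)$ maps $\Qc(Y')$ onto $\Qc(Y)$.
\end{definition}

\begin{theorem}\label{main}
There is an integer $d_0\geq 6$ with the following property. Let $M\subset X$ and $M'\subset X'$ be smooth hyperplane sections of two roofs, whose Calabi--Yau pairs $(Y,\wt Y)$ and $(Y',\wt Y')$ have dimension at least $d_0$. Then the following are equivalent:
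\begin{enumerate}
\item $Y$ and $Y'$ are infinitesimally equivalent;
\item there is an isomorphism $X\simeq X'$ mapping $M$ onto $M'$;
\item $Y'$ is isomorphic to $Y$ or to $\wt Y$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{torelli}
In the setting of Theorem \ref{main}, the following holds.
\begin{enumerate}
\item If $\dbcoh(Y')\simeq\dbcoh(Y)$, then $Y'$ is isomorphic to $Y$ or to $\wt Y$.
\item Let $M$ be very general and $M'$ arbitrary. Then $T_{Y'}\otimes\QQ$ and $T_Y\otimes\QQ$ are isomorphic Hodge structures if and only if $Y'$ is isomorphic to $Y$ or to $\wt Y$.
\end{enumerate}
\end{corollary}

The next result shows that the two alternatives are in general distinct. It does not involve $d_0$.

\begin{theorem}\label{nonbirational}
For every roof with $d\geq 3$ and a general hyperplane section, $Y$ and $\wt Y$ are not birational.
\end{theorem}

\begin{remark}
We do not compute $d_0$, and the value given by our estimates would be very large. Theorem \ref{main} thus leaves open finitely many roofs with $d\geq 3$, including the two which give threefolds. Corollary \ref{torelli}(1) is a converse to \cite[Conjecture 2.6]{kr}. We neither use nor prove that conjecture, and we make no claim about Fourier--Mukai partners which do not arise from a roof.
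\end{remark}

\subsection{Conventions for large rank}
In Sections \ref{pairings}--\ref{reconstruction} we consider a sequence of roofs from the table \eqref{series} with $r\to\infty$, each with a smooth hyperplane section. Assertions are meant for all sufficiently late terms of the sequence. A quantity is \emph{small} if it is at most $2^{o(r)}$, and $a\lesssim b$ means that $a/b$ is small. When a family of quantities is called small, the bound is uniform in the family.

We also write $B_1,B_2$ for the two bases and $h_1,h_2$ for their hyperplane classes. We put $V_i=H^0(X,\Oc(h_i))$, $n=\dim V$ and $\g=\operatorname{Lie}G$. Then $\Lc=\Oc(h_1+h_2)$, and the effective cone of $X$ is spanned by $h_1$ and $h_2$. The $G$-modules $V_1$, $V_2$ and $V$ are irreducible, and the multiplication $V_1\otimes V_2\to V$ is onto. Each $V_i$ is an exterior power, a primitive exterior power or a half-spin representation, and in all cases
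\begin{equation}\label{sizes}
2^{r-1}\leq\dim V_i\leq 2^{3r},\qquad \dim V_i\leq n\leq 2^{6r}.
\end{equation}
In particular $\dim\g$ and $\dim X$ are small, while $\dim V_i$ is not. By \cite{demazure}, the automorphism group of $B_i$ is the adjoint group of $G$, and the tangent bundles of $X$ and $B_i$ have cohomology $\g$, concentrated in degree zero.

\section{Pairings with small image}\label{pairings}

\subsection{Differences in a discrete cube}
For finite sets $F,F'\subset\ZZ^l$, let $R_{F,F'}(z)$ be the number of pairs $(x,x')\in F\times F'$ with $x'-x=z$, and let $R_F=R_{F,F}$. The next lemma bounds a higher additive energy. The reduction to an inequality in one variable is the method of \cite{kanetao, dgim}.

\begin{lemma}\label{energy}
For every integer $c\geq 1$ and every $0<\epsilon\leq 1$ there is an integer $k\geq 2$ such that $\sum_zR_F(z)^k\leq|F|^{k+\epsilon}$ for all $l$ and all $F\subset\{0,\dots,c\}^l$.
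\end{lemma}

\begin{proof}
Define $p<2$ by $2/p=1+\epsilon/k$. Let $f,g$ be non-negative functions on $\ZZ$ supported on $\{0,\dots,c\}$, and put $x_j=\sum_af(a)g(a+j)$. We first show that for $k$ large, depending only on $c$ and $\epsilon$,
\begin{equation}\label{onevariable}
\textstyle\sum_jx_j^k\leq\|f\|_p^k\,\|g\|_p^k.
\end{equation}
Normalize $\|f\|_p=\|g\|_p=1$, and let $w$ be the larger of $1-\max f^p$ and $1-\max g^p$. We have $\|f\|_2^2\leq(\max f^p)^{\epsilon/k}\leq 1$, and likewise for $g$. By the Cauchy--Schwarz inequality, every $j$ satisfies
\[
x_j^k\leq(1-w)^{\epsilon/2}\leq 1-\epsilon w/2.
\]
Two different translates of $g$ cannot both be proportional to $f$. So by compactness there is $\gamma<1$, depending only on $c$, such that $x_j\leq\gamma$ for all $j$ but one. Moreover all values of $f$ but one are at most $w^{1/p}\leq w^{1/2}$, and the same holds for $g$. Hence $x_j\leq(c+1)w^{1/2}$ for all $j$ but one. Both bounds therefore hold once a largest $x_j$ is removed, and
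\[
\textstyle\sum_jx_j^k\leq 1-\epsilon w/2+2c(c+1)^2\gamma^{k-2}w.
\]
This gives \eqref{onevariable} as soon as $2c(c+1)^2\gamma^{k-2}\leq\epsilon/2$.

We now prove $\|R_{F,F'}\|_k\leq(|F||F'|)^{1/p}$ for $F,F'\subset\{0,\dots,c\}^l$ by induction on $l$, the case $l=0$ being clear. Let $F_a$ and $F'_a$ be the slices with last coordinate $a$. The triangle inequality and the induction hypothesis give
\[
\|R_{F,F'}\|_k^k\leq\sum_j\Big(\sum_a|F_a|^{1/p}|F'_{a+j}|^{1/p}\Big)^k,
\]
which is at most $(|F||F'|)^{k/p}$ by \eqref{onevariable}. The lemma is the case $F=F'$.
\end{proof}

\subsection{A valuation of the function field}
The open Schubert cell of $X$ is a product of root subgroups. Let $t_0,t_1,\dots$ be the corresponding coordinates, and let $K=\CC(X)$. We trivialize $\Oc(h_1)$ and $\Oc(h_2)$ on this cell, and regard sections of all line bundles as elements of $K$. The elements of $V_i$ are then matrix coefficients of a representation on which the cube of every root vector vanishes. So the sections of $\Oc(ah_1+bh_2)$ are polynomials of degree at most $2(a+b)$ in each $t_j$. For $a+b\leq 6$ they lie in the space $\Pc\subset K$ of polynomials of degree at most $12$ in each variable.

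Embed $K$ in a field of Laurent series over $\CC$ by sending the $t_j$ to algebraically independent series of orders $25^j$. This defines a discrete valuation $\nu$ of $K$ with uniformizer $t_0$ and residue field $\CC$. As in the theory of Newton--Okounkov bodies, a finite dimensional complex subspace $E\subset K$ has exactly $\dim E$ values. If $E\subset\Pc$, expansion in base $25$ identifies $F=\nu(E\setminus 0)$ with a subset of $\{0,\dots,12\}^{\dim X}$, and it preserves equality of differences in both directions. With $k=k(\epsilon)$ given by Lemma \ref{energy} for $c=12$, we obtain
\begin{equation}\label{energybound}
\textstyle\sum_{z\in\ZZ}R_F(z)^k\leq(\dim E)^{k+\epsilon}.
\end{equation}

\begin{lemma}\label{gap}
There is a constant $\delta>0$ such that $\dim V_i\leq 2^{-\delta r}n$. In particular, a subspace of $V$ of dimension at least $n/4$ has no fixed divisor.
\end{lemma}

\begin{proof}
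The set $F=\nu(V\setminus 0)$ contains $\nu(V_1\setminus 0)+\nu(V_2\setminus 0)$. Hence $R_F(z)\geq\dim V_1$ for at least $\dim V_2$ integers $z$. For $\epsilon=1/12$, Equations \eqref{energybound} and \eqref{sizes} give $(n/\dim V_1)^k\geq 2^{r/2-1}$, and the same holds for $V_2$. Finally, the description of the effective cone shows that the sections of $\Lc$ vanishing on a given prime divisor form a space of dimension at most $\max_i\dim V_i$.
\end{proof}

\subsection{Removing the errors}
The following proposition is our main tool. The modification of lattices in its proof is modelled on Langton's argument \cite{langton}.

\begin{proposition}\label{pairing}
Let $K^m$ be endowed with a non-degenerate symmetric $K$-bilinear form. Let $S,T\subset K^m$ be finite dimensional complex subspaces such that $\langle S,T\rangle\subset E$, for a complex subspace $E\subset\Pc$. For every integer $\mu\geq 1$ there is a $K$-subspace $P\subset K^m$ such that, for all $0<\epsilon\leq 1$,
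\[
\dim\frac{T}{T\cap P}\leq m^2\mu,\qquad
\dim\frac{S}{S\cap P^\perp}\leq m(\dim E)^\epsilon\Big(\frac{\dim E\cdot\dim T}{\mu^2}\Big)^{k(\epsilon)}.
\]
In particular, suppose that $m$ and $\kappa\geq 1$ are small and that $\dim E,\dim T\lesssim n$. Then $P$ can be chosen so that $T\cap P$ has codimension at most $n/\kappa$ in $T$, and $S\cap P^\perp$ has small codimension in $S$.
\end{proposition}

\begin{proof}
Start from $P=K^m$. As long as $P$ has a $K$-hyperplane $P'$ such that $T\cap P'$ has codimension at most $m\mu$ in $T\cap P$, replace $P$ by $P'$. The process ends after at most $m$ steps, and the first inequality holds. We may assume $P\neq 0$, and we replace $T$ by $T\cap P$. Now a subspace of codimension at most $m\mu$ in $T$ spans $P$ over $K$. Therefore every complex basis of $T$ contains $\mu$ disjoint $K$-bases of $P$, as one sees by removing them one after the other.

Let $\Lambda\subset P$ be a lattice over the valuation ring of $\nu$, and put $\nu_\Lambda(b)=\max\{\beta: b\in t_0^\beta\Lambda\}$. Let $T_\beta\subset\Lambda/t_0\Lambda$ be the image of $t_0^{-\beta}T\cap\Lambda$, and define $\deg\Lambda=\sum_\beta\beta\dim T_\beta$.

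\medskip
\noindent\textbf{Claim.} \emph{There is a lattice $\Lambda$ such that, for every hyperplane $H\subset\Lambda/t_0\Lambda$, one has $T_\beta\not\subset H$ for at least $\mu$ integers $\beta$.}
\medskip

Fix a lattice $\Lambda_0$ and a basis of it, and consider lattices $\Lambda\subset\Lambda_0$. Lifting bases of the $T_\beta$, we get a complex basis of $T$ on which the values of $\nu_\Lambda$ add up to $\deg\Lambda$. Choose $\mu$ disjoint $K$-bases inside it. Each of them, say $(b_i)$, satisfies
\[
\textstyle\sum_i\nu_\Lambda(b_i)+\length(\Lambda_0/\Lambda)\leq\nu(\det(b_i)).
\]
The right-hand side is bounded independently of $\Lambda$, because these determinants lie in a fixed finite dimensional complex subspace of $K$. On the remaining vectors $\nu_\Lambda\leq\nu_{\Lambda_0}$, and $\nu_{\Lambda_0}$ is bounded on $T\setminus 0$. So the integer $\deg\Lambda+\mu\length(\Lambda_0/\Lambda)$ is bounded above, and we choose $\Lambda$ maximizing it. Let $\Lambda'\subset\Lambda$ be the preimage of $H$. The codimension of $T\cap t_0^\beta\Lambda'$ in $T\cap t_0^\beta\Lambda$ is one if $T_\beta\not\subset H$, and zero otherwise. Hence $\deg\Lambda-\deg\Lambda'$ is the number of $\beta$ with $T_\beta\not\subset H$. By maximality it is at least $\mu$, which proves the claim.

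The pairing embeds $S/(S\cap P^\perp)$ in the dual of $P$. Let $\Gamma$ be the set of its values with respect to the dual lattice of $\Lambda$, so that its dimension is at most $m|\Gamma|$. Put $F=\nu(E\setminus 0)$. The leading term of an element of value $\alpha\in\Gamma$ defines a hyperplane $H\subset\Lambda/t_0\Lambda$, and $\alpha+\beta\in F$ whenever $T_\beta\not\subset H$. There are thus at least $\mu|\Gamma|$ pairs $(\alpha,\beta)$ with $\alpha\in\Gamma$, $T_\beta\neq 0$ and $\alpha+\beta\in F$. At most $\dim T$ integers $\beta$ occur. The inequalities of Cauchy--Schwarz and H\"older, together with \eqref{energybound}, give
\[
\frac{\mu^2|\Gamma|^2}{\dim T}\leq\sum_{\alpha,\alpha'\in\Gamma}R_F(\alpha-\alpha')\leq|\Gamma|^{2-1/k}(\dim E)^{1+\epsilon/k}.
\]
This proves the second inequality. For the last assertion take $\mu=\lfloor n/(\kappa m^2)\rfloor$. The second bound is then at most $2^{6\epsilon r+o(r)}$ for every $\epsilon$.
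\end{proof}

\section{The Jacobian ring}\label{jacobian}

In this section $B$ is either of the two bases, numbered so that $B=B_1$.

\subsection{Cohomology of homogeneous bundles}
We only need the following estimates, which can be proved for the three series at once.

\begin{lemma}\label{bott}
Let $\Fc$ be a homogeneous direct summand of $\Tc_B^{\otimes a}\otimes\Ec^{\otimes e}$ with $a+e\leq 3$. Let $0\leq k\leq r$ and $l\leq k+1$. Then $h^l(B,\Fc\otimes\wedge^k\Ec^\vee)$ is zero if $k>e$, small if $k=e$, and $\lesssim n$ if $k=e-1$.
\end{lemma}

\begin{proof}
Let $\omega$ and $\lambda$ be the weights of $\Oc(h_1)$ and $\Lc$. The weights of $\Tc_B$ form the set $\Phi$ of positive roots outside the Levi subgroup. Their sum is $\iota\omega$, where the index $\iota$ of $B$ lies between $2r-2$ and $2r$. The bundle $\Ec$ is a twist of $\Uc$, of the dual of the quotient bundle, or of $\Uc^\perp/\Uc$, where $\Uc$ is the tautological bundle. So each of its weights is $\lambda$ or differs from $\lambda$ by a root. In the standard coordinates we have $(\lambda,\omega)\geq(\omega,\omega)\geq r/4$, while the products of a root with $\omega$, with $\lambda$ or with another root are bounded independently of $r$.

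The bundle $\Fc\otimes\wedge^k\Ec^\vee$ is filtered by irreducible bundles, whose highest weights $\chi$ differ from $(e-k)\lambda$ by a sum of at most $k+3$ roots. Suppose that one of them has cohomology in degree $l$. By Bott's theorem $\chi+\zeta=w\chi^+$, where $\chi^+$ is the highest weight of the cohomology, $w$ has length $l$, and $\zeta$ is the sum of the $l$ roots $\alpha\in\Phi$ with $w^{-1}\alpha<0$. The other roots of $\Phi$ pair non-negatively with $w\chi^+$. If $k>e$, summing over them gives
\[
0\leq(\chi+\zeta,\iota\omega-\zeta)\leq\iota(\chi+\zeta,\omega)-(\chi,\zeta)\leq-\tfrac12(k-e)r(r-1)+O(kr).
\]
Since $k\leq 4(k-e)$, this is impossible for large $r$.

If $k\in\{e-1,e\}$, the rank of the bundle is small, and $w\chi^+$ differs from $(e-k)\lambda$ by a bounded number of roots. By \cite{kumar}, the irreducible module with extremal weight $\chi'+\chi''$ occurs in the tensor product of those with extremal weights $\chi'$ and $\chi''$. Every root is an extremal weight of a module of dimension at most $\dim\g$. Hence the module of highest weight $\chi^+$ has dimension $\lesssim n^{e-k}$.
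\end{proof}

Applying the lemma to the Koszul resolution of $Y$, we obtain the following facts on the restriction $H^0(B,\Fc)\to H^0(Y,\Fc|_Y)$.
\begin{enumerate}
\item[(a)] If $e=0$, it is bijective. Moreover $h^1(Y,\Fc|_Y)\leq h^1(B,\Fc)$, which is small.
\item[(b)] If $e=1$, its kernel and cokernel have dimensions at most $h^0(B,\Fc\otimes\Ec^\vee)$ and $h^1(B,\Fc\otimes\Ec^\vee)$, which are small. Moreover $h^0(Y,\Fc|_Y)\lesssim n$.
\item[(c)] If $e=2$, its kernel has dimension $\lesssim n$.
\end{enumerate}

\subsection{The product in degree two}
We denote by $J=\CC s+\g\cdot s\subset V$ the Jacobian subspace of $s$. Its dimension is small, and it does not depend on the choice of the base.

\begin{proposition}\label{ring}
The Kodaira--Spencer map induces an isomorphism $V/J\simeq H^1(Y,\Tc_Y)$. The cup product is induced by multiplication of sections, followed by a linear map
\[
H^0(X,\Lc^2)\longrightarrow H^2(Y,\wedge^2\Tc_Y)
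\]
whose kernel $N$ satisfies $\dim N\lesssim n$.
\end{proposition}

\begin{proof}
The map $\Tc_X\to\pi^*\Tc_B$ is an isomorphism on cohomology, so $\Tc_{X/B}$ is acyclic. Its derived pushforward is the bundle of traceless endomorphisms of $\Ec$. Hence the cohomology of $\Ec\otimes\Ec^\vee$ is $\CC$ in degree zero, and (b) gives $H^0(Y,\Ec|_Y)=V/\CC s$. By (a) we have $H^0(Y,\Tc_B|_Y)=\g$ and $H^1(Y,\Tc_B|_Y)=0$. The first assertion now follows from the normal sequence.

The bundle $\Tc_Y$ is resolved by the two-term complex $ds:\Tc_B|_Y\to\Ec|_Y$. The exterior square of this complex gives an exact sequence
\[
0\to\wedge^2\Tc_Y\to\wedge^2\Tc_B|_Y\to\Tc_B\otimes\Ec|_Y\xrightarrow{ds}\sym^2\Ec|_Y\to 0,
\]
and on the last terms the wedge product is the multiplication $\Ec\otimes\Ec\to\sym^2\Ec$. So the required map is the restriction of $H^0(X,\Lc^2)=H^0(B,\sym^2\Ec)$ to $Y$, followed by the iterated connecting homomorphism. The kernel of the latter contains $ds(H^0(Y,\Tc_B\otimes\Ec|_Y))$ with codimension at most $h^1(Y,\wedge^2\Tc_B|_Y)$. The bound on $\dim N$ follows from (a), (b) and (c).
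\end{proof}

The next proposition will turn approximate identities into exact ones.

\begin{proposition}\label{socle}
Let $\alpha\in K$, and suppose that $\alpha U\subset N$ for a subspace $U\subset V$ of dimension at least $n/2$. Then $\alpha\in J$.
\end{proposition}

\begin{proof}
We regard $\alpha$ as a rational section of $\Lc$. Since $U$ has no fixed divisor, $\alpha\in V$. By (a), (b) and the description of $N$ in the previous proof, we can replace $U$ by a subspace of small codimension on which there is a linear map $u\mapsto\xi_u\in H^0(B,\Tc_B\otimes\Ec)$ with $ds(\xi_u)=\alpha u$ on $Y$. Then all the sections $u'\xi_u-u\xi_{u'}$ lie in the kernel $N_3$ of
\[
ds:H^0(B,\Tc_B\otimes\sym^2\Ec)\longrightarrow H^0(Y,\sym^3\Ec|_Y).
\]
Consider the exact sequence
\[
0\to\wedge^3\Tc_Y\to\wedge^3\Tc_B|_Y\to\wedge^2\Tc_B\otimes\Ec|_Y\to\Tc_B\otimes\sym^2\Ec|_Y\to\sym^3\Ec|_Y\to 0.
\]
It shows that the restriction of $N_3$ to $Y$ has dimension at most
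\[
h^0(Y,\wedge^2\Tc_B\otimes\Ec|_Y)+h^1(Y,\wedge^3\Tc_B|_Y)+h^2(Y,\wedge^3\Tc_Y).
\]
The last term is $h^{d-3,2}(Y)$, which vanishes by the Lefschetz theorem. By (a), (b) and (c) we conclude that $\dim N_3\lesssim n$.

The bundle $\Omega_B(2)$ is globally generated, so it has $\dim B$ sections $\eta_j$ forming a basis at the generic point. For each $j$ we apply Proposition \ref{pairing} to the standard form on $K^2$, with $\kappa=8\dim B$ and
\[
S=\{(\eta_j(\xi_u),-u):u\in U\},\qquad T=\{(u,\eta_j(\xi_u)):u\in U\},\qquad E=\eta_j(N_3).
\]
Here $E$ consists of sections of $\Oc(4h_1+2h_2)$, so it lies in $\Pc$. As $\dim S$ is not small, $P\neq K^2$. Hence there is $c_j\in K$ such that $\eta_j(\xi_u)=c_ju$ on a subspace of codimension at most $n/\kappa$ in $U$. The intersection $U_0$ of these subspaces has dimension at least $n/4$. On $U_0$ we have $\xi_u=u\xi$, for a fixed rational section $\xi$ of $\pi^*\Tc_B$. Since $U_0$ has no fixed divisor, $\xi\in H^0(X,\pi^*\Tc_B)=\g$. Choose $u\in U_0\setminus\CC s$. Then $(\alpha-ds(\xi))u$ vanishes on the irreducible variety $\pi^{-1}(Y)$, and $u$ does not. So $\alpha|_Y=ds(\xi)$, which means that $\alpha\in J$.
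\end{proof}

\section{Reconstruction of the roof}\label{reconstruction}

\subsection{The bases as varieties of pure spinors}\label{spinors}
We refer to \cite{chevalley} for spinors. Let $W$ be a complex vector space of dimension $2m$ with a non-degenerate symmetric form and an orthonormal basis $(e_i)$. It acts on the spinor module $\Sp^+\oplus\Sp^-$, exchanging the two summands, and $\xi\xi'+\xi'\xi=2\langle\xi,\xi'\rangle$. Given a linear form $\varphi$ on $\Sp^+$ with values in an extension of $\CC$, and $\chi\in\Sp^-$, we put
\[
\sigma_\varphi(\chi)=\textstyle\sum_i\varphi(e_i\chi)e_i,\qquad\text{so that}\qquad\langle\xi,\sigma_\varphi(\chi)\rangle=\varphi(\xi\chi).
\]
The annihilator $\{\xi:\varphi(\xi\,\cdot)=0\}$ of a nonzero $\varphi$ is isotropic, and $\varphi$ is called \emph{pure} if it is maximal isotropic. This amounts to
\begin{equation}\label{pure}
\langle\sigma_\varphi(\chi),\sigma_\varphi(\chi')\rangle=\textstyle\sum_i\varphi(e_i\chi)\varphi(e_i\chi')=0\qquad\text{for all }\chi,\chi'\in\Sp^-.
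\end{equation}
Every maximal isotropic subspace is the annihilator of a pure form, either on $\Sp^+$ or on $\Sp^-$.

Each base $B_i$ in the table \eqref{series} has the following description. There are a space $W$ with $m\leq 3r$ and a surjection $\Sp^+\to V_i$, written $x\mapsto\bar x$, such that $B_i\subset\PP(V_i^\vee)$ is the set of linear forms whose pullback to $\Sp^+$ is pure. In type $D_r$ this is the definition. In the other types we take $W=\CC^m\oplus(\CC^m)^\vee$, whose spinor module is an exterior algebra, and call $\Sp^+$ the half containing the relevant exterior power. It then suffices to recall that a homogeneous multivector is pure if and only if it is decomposable, and that a decomposable multivector on a symplectic space is primitive if and only if it is isotropic.

\subsection{Lifting an infinitesimal equivalence}
We now consider two sequences $(X,M)$ and $(X',M')$ with $r,r'\to\infty$. Objects attached to the second one carry a prime.

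\begin{proposition}\label{lifting}
If $Y$ and $Y'$ are infinitesimally equivalent, then $(X,M)\simeq(X',M')$.
\end{proposition}

\begin{proof}
By Proposition \ref{ring} we have $n-\dim J=n'-\dim J'$. By \eqref{sizes}, it follows that $n'/n\to 1$ and that $r'/r$ and $r/r'$ are bounded. So the two notions of smallness agree. Lift the equivalence to a linear map $\psi:V'\to V$. Then $\psi^{-1}(J)=J'$, the rank of $\psi$ is at least $n-\dim J$, and
\begin{equation}\label{transfer}
\textstyle\sum_iv_iw_i=0\ \text{ on }X'\quad\Longrightarrow\quad\sum_i\psi(v_i)\psi(w_i)\in N.
\end{equation}
Let $\Sp_i^+\to V_i'$ be the surjections of Section \ref{spinors} for the bases of $X'$. We divide the argument into three claims.

\medskip
\noindent\textbf{Claim 1.} \emph{There are a pure form $\varphi_1:\Sp_1^+\to K$, a linear map $\theta_2:V_2'\to K$ and a basis $(x_I)$ of $\Sp_1^+$ such that, for every $I$, one has $\varphi_1(x_I)\neq 0$ and}
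\[
\psi(\bar x_Iy)=\varphi_1(x_I)\theta_2(y)
\]
\emph{for all $y$ in a subspace $V'_{2,I}\subset V_2'$ of small codimension.}
\medskip

We drop the index from $\Sp_1^\pm$ and $\varphi_1$. Define $\ell:\Sp^+\otimes V_2'\to V\subset K$ by $\ell(x\otimes y)=\psi(\bar xy)$, and extend it $K$-linearly when needed. Define
\[
\sigma:\Sp^-\otimes V_2'\to W\otimes K,\qquad\sigma(z)=\textstyle\sum_i\ell(e_iz)e_i.
\]
The image of $\sigma$ lies in $W\otimes V$, so its dimension is $\lesssim n$. By \eqref{pure} and \eqref{transfer}, the pairing of any two of its elements lies in $N$. We apply Proposition \ref{pairing} with $S=T=\operatorname{Im}\sigma$, $E=N$ and $\kappa=8m$. We obtain $P\subset W\otimes K$ such that $\sigma^{-1}(P)$ has codimension at most $n/(8m)$, and $\sigma^{-1}(P^\perp)$ has small codimension.

Let us show that $P=P^\perp$. Put $P_0=P\cap P^\perp$. The elements $u\in\Sp^+\otimes V_2'$ such that $\sigma(e_iu)\in P_0$ for all $i$ form a subspace of codimension at most $n/4+o(n)$. This is less than the rank of $\ell$, so one of them has $\ell(u)\neq 0$. For $\xi,\xi'\in P_0^\perp$ we have $\ell(\xi e_iu)=\ell(\xi'e_iu)=0$ for all $i$, hence
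\[
2\langle\xi,\xi'\rangle\ell(u)=\ell(\xi\xi'u)+\ell(\xi'\xi u)=0.
\]
So both $P_0$ and $P_0^\perp$ are isotropic. Therefore $\dim P_0=m$, and $P=P^\perp=P_0$. In particular $\sigma^{-1}(P)$ has small codimension. Let $\varphi$ be a pure form over $K$ with annihilator $P$.

A hyperbolic basis of $W$ determines a basis $(x_I)$ of $\Sp^+\oplus\Sp^-$, indexed by the subsets of $\{1,\dots,m\}$, in which the even subsets span $\Sp^+$. Call two subsets adjacent if they differ by one element. One half of the hyperbolic basis spans the annihilator $F_I\subset W\otimes K$ of $x_I$. The other half sends $x_I$ to nonzero multiples of the $m$ adjacent basis vectors. As $\Sp^\pm$ are irreducible, after a general translation by $Spin(W)$ we have $\bar x_I\neq 0$ for all even $I$, and $\varphi(x_I)\neq 0$ for all $x_I$ in the domain of $\varphi$. Observe that $\varphi(x_I)\neq 0$ implies $P\cap F_I=0$. Indeed, for $0\neq\xi\in F_I$ we can write $x_I=\xi\xi'x_I$ with $2\langle\xi,\xi'\rangle=1$.

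Let $H$ be odd. For $y$ in a subspace $V_2'(H)\subset V_2'$ of small codimension, $\sigma(x_H\otimes y)$ lies in $P$. It always lies in $F_H^\perp=F_H$. If $\varphi$ were a form on $\Sp^-$, this vector would vanish, and we would get $\psi(\bar x_Iy)=0$ for $I$ adjacent to $H$ and all $y\in V_2'(H)$. This is absurd because $\ker\psi\subset J'$. So $\varphi$ is a form on $\Sp^+$. For $I$ adjacent to $H$, the hyperplane $F_I\cap F_H$ of $F_H$ meets $P$ trivially. Hence $P\cap F_H$ is spanned by the nonzero vector $\sigma_\varphi(x_H)$. It follows that, for $y\in V_2'(H)$, the ratio $\psi(\bar x_Iy)/\varphi(x_I)$ is the same for all $I$ adjacent to $H$. Put $\theta_2(y)=\psi(\bar x_\emptyset y)/\varphi(x_\emptyset)$. Every even $I$ is joined to $\emptyset$ by a chain of at most $m$ adjacencies. The intersection $V'_{2,I}$ of the spaces $V_2'(H)$ along this chain has the required property.

\medskip
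Exchanging the two bases, we also obtain a pure form $\varphi_2:\Sp_2^+\to K$, a map $\theta_1:V_1'\to K$ and a basis $(y_L)$ of $\Sp_2^+$. They satisfy $\varphi_2(y_L)\neq 0$, and $\psi(x\bar y_L)=\theta_1(x)\varphi_2(y_L)$ for $x$ in a subspace $V'_{1,L}\subset V_1'$ of small codimension.

\medskip
\noindent\textbf{Claim 2.} \emph{After multiplying $\varphi_1$ by an element of $K^*$, one has}
\begin{equation}\label{factorization}
\psi(\bar x\bar y)-\varphi_1(x)\varphi_2(y)\in J\qquad\text{for all }x\in\Sp_1^+,\ y\in\Sp_2^+.
\end{equation}

Define linear maps $\Psi,\Theta:V_1'\otimes V_2'\to K$ by $\Psi(x\otimes y)=\psi(xy)$ and $\Theta(x\otimes y)=\theta_1(x)\theta_2(y)$. For a pair $z=(I,L)$ put
\[
a_z=\psi(\bar x_I\bar y_L),\qquad b_z=\varphi_1(x_I)\varphi_2(y_L)\neq 0,\qquad U_z=V'_{1,L}\otimes V'_{2,I}.
\]
Applying \eqref{transfer} to the identity $(\bar x_I\bar y_L)(xy)=(\bar x_Iy)(x\bar y_L)$, we find
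\begin{equation}\label{segre}
a_z\Psi(u)-b_z\Theta(u)\in N\qquad\text{for all }u\in U_z.
\end{equation}
By Lemma \ref{gap} for $X'$, there is a constant $0<\delta'<1/2$ such that every $U_z$ has codimension at most $2^{-2\delta'r}n$. The $a_z$ span the image of $\psi$, so we can choose a set $Z$ of $\lceil 2^{\delta'r}\rceil$ pairs for which they are linearly independent over $\CC$. Then $U=\bigcap_{z\in Z}U_z$ has codimension $o(n)$.

Let $S\subset K^2$ be the complex span of the vectors $(a_z,-b_z)$ with $z\in Z$, and let $T\subset K^2$ be the image of $U$ under $(\Psi,\Theta)$. By \eqref{segre} we have $\langle S,T\rangle\subset N$. For a fixed $z\in Z$, the map $(f,f')\mapsto(f,a_zf-b_zf')$ embeds $T$ in $V\oplus N$, so $\dim T\lesssim n$. We apply Proposition \ref{pairing} with $\kappa=4$. Since $\dim S$ is not small, $P\neq K^2$. The preimage $U_0\subset U$ of $P$ has codimension at most $n/4+o(n)$ in $V_1'\otimes V_2'$, so $\Psi$ does not vanish on it. Hence $\Theta=c\Psi$ on $U_0$ for some $c\in K$.

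Now let $z$ be an arbitrary pair. Equation \eqref{segre} gives $(a_z-cb_z)\Psi(U_0\cap U_z)\subset N$, and $\Psi(U_0\cap U_z)$ has dimension at least $n/2$. By Proposition \ref{socle} we get $a_z-cb_z\in J$. As the image of $\psi$ is not contained in $J$, we have $c\neq 0$. The claim follows by bilinearity.

\medskip
\noindent\textbf{Claim 3.} \emph{There is an isomorphism $X\simeq X'$ which identifies $J$ with $J'$.}
\medskip

If $\varphi_1(x)=0$, then $\bar xV_2'\subset J'$ by \eqref{factorization}, so $\bar x=0$ for dimension reasons. The same holds for $\varphi_2$, hence $\varphi_i$ has rank at least $\dim V_i'>\dim J$ over $\CC$. Conversely, if $\bar x=0$, then $\varphi_1(x)\operatorname{Im}\varphi_2\subset J$, so $\varphi_1(x)=0$; and likewise for $\varphi_2$. Thus the $\varphi_i$ descend to injective maps $V_i'\to K$, and the product of their images lies in $V$.

The moving parts of the two linear systems $\operatorname{Im}\varphi_i$ are nonzero effective classes, whose sum is at most $h_1+h_2$. So they are $h_1$ and $h_2$, after renumbering the bases of $X$ if necessary. Multiplying $\varphi_1$ by an element of $K^*$ and $\varphi_2$ by its inverse, we obtain injections $\varphi_i:V_i'\to V_i$. The same argument applies to the inverse equivalence, so these injections are bijective. Since $\varphi_i$ is pure, the induced isomorphism $\PP(V_i^\vee)\to\PP(V_i'^\vee)$ maps $B_i$ into $B_i'$. Using the inverse equivalence again, we see that the bases have the same dimension. Hence $B_i\simeq B_i'$.

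In particular $\g\simeq\g'$, so the two roofs have the same type and rank. We can identify them in such a way that $B_i'=B_i$. Indeed, in type $C$ the two bases have different indices, and in the other types they are exchanged by an automorphism of $X$. Each $\varphi_i$ is now, up to a scalar, the action of an element of $G$. Changing the identification, we may assume that $\varphi_1$ is a scalar and that $\varphi_2$ is a multiple of some $g\in G$.

We show that $g$ is central. Let $\Kc\neq 0$ be the kernel of the multiplication $V_1\otimes V_2\to V$. For $\gamma\in G$, let $f(\gamma)$ be the dimension of the image of $(1\otimes\gamma)\Kc$ in $V$. The function $f$ is subadditive and lower semicontinuous, and it is invariant under inversion and conjugation. By \eqref{factorization} we have $f(g)\leq\dim J$. Suppose that the conjugacy class $C$ of $g$ is not a point. The closures of the sets $(CC^{-1})^j$ form an increasing chain of irreducible varieties. It becomes stationary after at most $\dim G$ steps, at a normal subgroup of positive dimension, which must be $G$. Hence $f\leq 2\dim G\dim J$ on all of $G$. Differentiating at the identity, we see that the image of $(1\otimes\xi)\Kc$ in $V$ obeys the same bound for every $\xi\in\g$. The sum of these images is a $G$-submodule of $V$ of small dimension, hence it is zero. So $\Kc$ is stable under $\g\oplus\g$, which contradicts the irreducibility of $V_1\otimes V_2$ under this algebra.

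Therefore $g$ is central, and \eqref{factorization} says that $\psi$ is congruent modulo $J$ to a nonzero scalar. Since $\psi^{-1}(J)=J'$, we conclude that $J'=J$.

\medskip
It remains to recover $s$ from $J$, which is done as in \cite{donagi}. Let $\Omega$ be the set of points $v$ of the affine line through $s$ and $s'$ such that $\CC v+\g\cdot v=J$. The inclusion $\CC v+\g\cdot v\subset J$ holds on the whole line, so $\Omega$ is open and connected, and it contains $s$ and $s'$. The orbits of $G\times\CC^*$ through its points have constant dimension, and their tangent spaces contain $s'-s$. By Mather's lemma \cite[Lemma 3.1]{mather}, a connected submanifold with these two properties lies in one orbit. So an element of $G$ maps $M$ onto $M'$.
\end{proof}

\section{Hodge structures and derived categories}\label{hodge}

We first recall how an infinitesimal equivalence arises from a variation of Hodge structure.

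\begin{lemma}\label{vhs}
Let $Y$ and $Y'$ be the fibers at a point $t$ of two smooth families of Calabi--Yau $d$-folds over the same complex manifold, with $d\geq 5$. Suppose that the Kodaira--Spencer map of the first family is surjective at $t$. Suppose also that there is a morphism $\phi$ between the variations of Hodge structure on $H^d$ which is bijective on $H^{p,q}$ for $p\neq q$. Then $Y$ and $Y'$ are infinitesimally equivalent.
\end{lemma}

\begin{proof}
Let $\omega$ generate $H^{d,0}(Y)$ and put $\omega'=\phi(\omega)$. Contraction with $\omega$ identifies $H^q(Y,\wedge^q\Tc_Y)$ with $H^{d-q,q}(Y)$, and similarly for $Y'$. So the formula $\psi(v)\cdot\omega'=\phi(v\cdot\omega)$ defines an isomorphism $\psi:H^1(Y,\Tc_Y)\to H^1(Y',\Tc_{Y'})$. As $\phi$ is flat, Griffiths' description of the derivative of the period map shows that it intertwines the contractions with the two Kodaira--Spencer classes of a tangent vector at $t$. Hence $\psi$ maps the first class to the second, and $\phi(v\cdot w\cdot\omega)=\psi(v)\cdot\psi(w)\cdot\omega'$ for all $v,w$. Since $\phi$ is injective on $H^{d-2,2}$, the map $\psi$ identifies $\Qc(Y)$ with $\Qc(Y')$.
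\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the implication (1)$\Rightarrow$(2) failed for every $d_0$, we would have a sequence of counterexamples from the table \eqref{series} with $r,r'\to\infty$. This contradicts Proposition \ref{lifting}. For the same reason we may take $d_0$ so large that the Kodaira--Spencer map $V\to H^1(Y,\Tc_Y)$ is always surjective, by Proposition \ref{ring}.

An isomorphism of roofs preserves the two projections up to order, and $Y$ is the set of points whose fiber is contained in $M$. This gives (2)$\Rightarrow$(3).

For (3)$\Rightarrow$(1) we have to compare $Y$ with $\wt Y$. By \cite[Theorem 3.1]{kr}, the Hodge structure $H^{d+2r-2}(M,\ZZ)$ is, up to Tate twists, the direct sum of $H^d(Y,\ZZ)$ and of cohomology groups of $B$. The same holds for $\wt Y$ and $\wt B$. These decompositions are given by correspondences which exist over the space of all smooth hyperplane sections. As the bases only have classes of type $(p,p)$, the resulting map $H^d(Y,\ZZ)\to H^d(\wt Y,\ZZ)$ satisfies the hypotheses of Lemma \ref{vhs}.
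\end{proof}

\begin{proof}[Proof of Corollary \ref{torelli}]
(1) A derived equivalence induces an isomorphism of Hochschild cohomology algebras \cite[Section 6.1]{huybrechts}. By the theorem of Kontsevich and Calaque--Van den Bergh \cite{cvdb}, the graded algebra $HH^*(Y)$ is isomorphic to $\bigoplus H^q(Y,\wedge^p\Tc_Y)$. The groups $H^2(Y,\Oc_Y)$ and $H^0(Y,\wedge^2\Tc_Y)\simeq H^{d-2,0}(Y)$ vanish by the Lefschetz theorem. So $HH^2(Y)=H^1(Y,\Tc_Y)$, and $\Qc(Y)$ is the kernel of $\sym^2HH^2(Y)\to HH^4(Y)$. Hence $Y$ and $Y'$ are infinitesimally equivalent, and Theorem \ref{main} applies.

(2) One direction is the Hodge isometry $T_Y\simeq T_{\wt Y}$ of \cite[Section 3.2]{kr}. For the other we use the argument explained in \cite[Section 1.1]{voisin}. Comparing weights, we see that $\dim Y'=d$, which leaves finitely many roofs $X'$. Let $V^\circ\subset V$ be the set of sections with smooth zero locus. By \cite{cdk}, the triples $(s,s',\phi)$ in which $\phi:H^d(Y_s,\QQ)\to H^d(Y'_{s'},\QQ)$ is a morphism of Hodge structures form a countable union of algebraic varieties over $V^\circ$. By generic smoothness we can split them into countably many smooth strata, each of which is either smooth over $V^\circ$ or not dominant. We choose $s$ outside the closures of the images of the latter.

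An isomorphism $T_Y\otimes\QQ\to T_{Y'}\otimes\QQ$ extends, by zero on a complementary Hodge substructure, to a morphism $\phi$ which is bijective on $H^{p,q}$ for $p\neq q$. The triple $(s,s',\phi)$ lies on a stratum which is smooth over $V^\circ$. Lemma \ref{vhs} applies to the two families over this stratum, and we conclude by Theorem \ref{main}.
\end{proof}

\section{Non-birational pairs of type \texorpdfstring{$D_r$}{Dr}}\label{typeD}

In this section $r$ is fixed. We use the notation of Section \ref{spinors} with $m=r$. Thus $B\subset\PP((\Sp^+)^\vee)$ is the variety of pure forms, $\Uc\subset W\otimes\Oc_B$ is the bundle of their annihilators, and $\Ec=\Uc(2)$. We regard $s$ as a quadratic map from the cone over $B$ to $W$.

\begin{lemma}\label{quadrics}
For $r\geq 5$, the restriction $H^0(B,\Oc(1))\to H^0(Y,\Oc(1))$ is bijective, and $H^0(B,\Ic_Y(2))$ consists of the sections $\langle w,s\rangle$ with $w\in W$.
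\end{lemma}

\begin{proof}
We apply Bott's theorem to $\wedge^k\Uc^\vee(t)$. After adding the half sum of the positive roots, its weight is a decreasing arithmetic progression of step one, with at most one term omitted. The bundle is acyclic if two entries are opposite. Otherwise the degree of its cohomology is the number of pairs of entries with negative sum. If both signs occur and no two entries are opposite, the sequence must end with $(\frac32,-\frac12)$ or $(2,0,-1)$, or begin with $(\frac12,-\frac32)$ or $(1,0,-2)$. So the only possible degrees are $0$, $\dim B-1$ and $\dim B$, except for degree $1$ when $(k,t)=(r-2,-2)$.

We have $r<\dim B-1$, and $\Uc^\vee(-1)$ has no sections. Hence $\wedge^k\Uc^\vee(1-2k)$ has no cohomology in degrees $k-1$ and $k$ for $1\leq k\leq r$. Likewise $\wedge^k\Uc^\vee(2-2k)$ has none in degree $k-1$ for $2\leq k\leq r$. Both assertions now follow from the Koszul resolution, since $H^0(B,\Uc^\vee)=W$.
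\end{proof}

\begin{proposition}\label{uniquesection}
Let $r\geq 6$, and let $Y,Y'\subset B$ be smooth zero loci of codimension $r$ of sections $s,s'$ of $\Ec$. If $Y\simeq Y'$, then $s'$ is proportional to $gs$ for some $g\in SO(W)$.
\end{proposition}

\begin{proof}
For a nonzero isotropic vector $w\in W$, let $B_w\subset B$ be the set of forms annihilated by $w$. It is the spinor variety of $w^\perp/w$, and its cone spans a vector space of dimension $2^{r-2}$. Let $Z_w\subset B_w$ be the zero locus of the image of $s$ in $(\Uc/w)(2)$. It is not empty, since this bundle is ample of rank at most $\dim B_w$. The $Z_w$ are the fibers of the morphism defined by $s$ from the blowup of $B$ along $Y$ to the quadric in $\PP(W)$. So for general $w$ the variety $Z_w$ is smooth of the expected dimension, and it is not contained in any prescribed proper closed subset of $B$. It belongs to a Calabi--Yau pair of type $D_{r-1}$. Hence it is irreducible, and by Lemma \ref{quadrics} it has the same linear span as $B_w$.

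The Picard groups of $Y$ and $Y'$ are generated by $\Oc(1)$. By Lemma \ref{quadrics}, an isomorphism $Y\to Y'$ is therefore induced by a linear automorphism $h$ of $(\Sp^+)^\vee$. Let us prove that $h(B)=B$. For a linear form $\varphi$, let $\beta_\varphi$ be the symmetric form on $\Sp^-$ appearing in \eqref{pure}. The quadratic map $\varphi\mapsto\beta_{h\varphi}$ vanishes on the cone over $Y$. By Lemma \ref{quadrics}, on the cone over $B$ it is a linear function of $s(\varphi)$. Suppose that $h(B)\neq B$, and take $w$ general. Since $s(\varphi)\in\CC w$ along $Z_w$, the form $\beta_{h\varphi}$ is a nonzero multiple of a fixed form $\beta\neq 0$ for general $\varphi$ in the cone over $Z_w$. Fix $\chi\in\Sp^-$ with $\beta(\chi,\chi)\neq 0$. For such $\varphi$, the vector $\xi=\sigma_{h\varphi}(\chi)$ is not isotropic, and
\[
\langle\xi,\xi\rangle\,(h\varphi)(x)=(h\varphi)(\xi\xi x)=\beta_{h\varphi}(\chi,\xi x)\qquad\text{for all }x\in\Sp^+.
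\]
So $h\varphi$ lies in the image of the fixed linear map $W\to(\Sp^+)^\vee$, $\xi\mapsto\beta(\chi,\xi\,\cdot)$. This gives $2^{r-2}\leq 2r$, which is false for $r\geq 6$.

Thus $h$ restricts to an automorphism of $B$, which is induced by an element of $SO(W)$ \cite{demazure}. We may therefore assume $Y'=Y$. By Lemma \ref{quadrics} we have $s'=As$ for an endomorphism $A$ of $W$. For a general isotropic $w$, the vector $Aw$ then annihilates the forms in $Z_w\setminus Y$. Hence it annihilates all the forms in their span, and in particular those in $B_w$. This forces $Aw\in\CC w$. So $A$ is a scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonbirational}]
A birational map between Calabi--Yau manifolds is an isomorphism in codimension one. As $Y$ and $\wt Y$ have Picard number one, they are birational only if they are isomorphic. For a general section this is excluded by \cite{imou} in type $G_2$, by \cite{kr19, rampazzo} in type $A^G_{2r-2}$, by \cite[Theorems 1.2 and 1.3]{noden} in types $C_{3r/2-1}$ and $F_4$, and by \cite{rx} in type $D_5$.

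Consider the type $D_r$ with $r\geq 6$, where $V=\wedge^{r-1}W^\vee$. The elements of $O(W)$ of determinant $-1$ act on $X$ and exchange its two projections. If $Y\simeq\wt Y$, Proposition \ref{uniquesection} shows that $s$ is an eigenvector of such an element $\gamma$. It is then an eigenvector of the semisimple part of $\gamma$, so we may assume that $\gamma$ is diagonalizable. It is not a scalar, because $\det\gamma=-1$. Take an eigenbasis of $W^\vee$ whose first two vectors have different eigenvalues. Exchanging these two vectors produces $\binom{2r-2}{r-2}$ disjoint pairs of monomials in $V$ with different eigenvalues. So every eigenspace of $\gamma$ in $V$ has codimension at least
\[
\binom{2r-2}{r-2}>r(2r-1)=\dim O(W).
\]
The union of these eigenspaces over all $\gamma$ is therefore not dense in $V$.
\end{proof}

\begin{thebibliography}{IMOU19}

\bibitem[CDK95]{cdk}
Cattani, Eduardo; Deligne, Pierre; Kaplan, Aroldo. On the locus of Hodge classes. J. Amer. Math. Soc. 8 (1995), 483--506.

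\bibitem[Che54]{chevalley}
Chevalley, Claude. The algebraic theory of spinors. Columbia University Press (1954).

\bibitem[CV10]{cvdb}
Calaque, Damien; Van den Bergh, Michel. Hochschild cohomology and Atiyah classes. Adv. Math. 224 (2010), 1839--1889.

\bibitem[Dem77]{demazure}
Demazure, Michel. Automorphismes et d\'eformations des vari\'et\'es de Borel. Invent. Math. 39 (1977), 179--186.

\bibitem[DGIM23]{dgim}
de Dios Pont, Jaume; Greenfeld, Rachel; Ivanisvili, Paata; Madrid, Jos\'e. Additive energies on discrete cubes. Discrete Anal. (2023).

\bibitem[Don83]{donagi}
Donagi, Ron. Generic Torelli for projective hypersurfaces. Compositio Math. 50 (1983), 325--353.

\bibitem[HR19]{hr}
Huybrechts, Daniel; Rennemo, J\o rgen V. Hochschild cohomology versus the Jacobian ring and the Torelli theorem for cubic fourfolds. Algebr. Geom. 6 (2019), 76--99.

\bibitem[Huy06]{huybrechts}
Huybrechts, Daniel. Fourier--Mukai transforms in algebraic geometry. Oxford University Press (2006).

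\bibitem[IMOU19]{imou}
Ito, Atsushi; Miura, Makoto; Okawa, Shinnosuke; Ueda, Kazushi. The class of the affine line is a zero divisor in the Grothendieck ring: via $G_2$-Grassmannians. J. Algebraic Geom. 28 (2019), 245--250.

\bibitem[Kan18]{kanemitsu}
Kanemitsu, Akihiro. Mukai pairs and simple $K$-equivalence. arXiv:1812.05392.

\bibitem[KR19]{kr19}
Kapustka, Micha\l; Rampazzo, Marco. Torelli problem for Calabi--Yau threefolds with GLSM description. Commun. Number Theory Phys. 13 (2019), 725--761.

\bibitem[KR20]{kr}
Kapustka, Micha\l; Rampazzo, Marco. Mukai duality via roofs of projective bundles. arXiv:2001.06385.

\bibitem[KT17]{kanetao}
Kane, Daniel; Tao, Terence. A bound on partitioning clusters. arXiv:1702.00912.

\bibitem[Kum88]{kumar}
Kumar, Shrawan. Proof of the Parthasarathy--Ranga Rao--Varadarajan conjecture. Invent. Math. 93 (1988), 117--130.

\bibitem[Lan75]{langton}
Langton, Stacy G. Valuative criteria for families of vector bundles on algebraic varieties. Ann. of Math. 101 (1975), 88--110.

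\bibitem[Laz04]{lazarsfeld}
Lazarsfeld, Robert. Positivity in algebraic geometry II. Springer (2004).

\bibitem[LZ26]{lz}
Lin, Xun; Zhang, Shizhuo. Categorical Torelli and Fourier--Mukai partners of hypersurfaces. arXiv:2611.05915.

\bibitem[Mat69]{mather}
Mather, John N. Stability of $C^\infty$ mappings IV. Publ. Math. IH\'ES 37 (1969), 223--248.

\bibitem[Muk99]{mukai}
Mukai, Shigeru. Duality of polarized K3 surfaces. New trends in algebraic geometry (Warwick, 1996), Cambridge University Press (1999), 311--326.

\bibitem[Nod25]{noden}
Noden, Ivan. L-equivalences via symplectic and $F_4$ Grassmannians. arXiv:2512.16507.

\bibitem[Ogu02]{oguiso}
Oguiso, Keiji. K3 surfaces via almost-primes. Math. Res. Lett. 9 (2002), 47--63.

\bibitem[Ouc26]{ouchi}
Ouchi, Genki. Categorical Torelli theorem for quintic threefolds. arXiv:2611.30760.

\bibitem[Ram22]{rampazzo}
Rampazzo, Marco. New counterexamples to the birational Torelli theorem for Calabi--Yau manifolds. arXiv:2211.03702.

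\bibitem[RX24]{rx}
Rampazzo, Marco; Xie, Ying. Derived equivalence for the simple flop of type $D_5$. arXiv:2410.20446.

\bibitem[RZ26]{rz}
Rampazzo, Marco; Zhang, Nantao. A classification of simple K-equivalences by roof type. arXiv:2612.40882.

\bibitem[Voi20]{voisin}
Voisin, Claire. Schiffer variations and the generic Torelli theorem for hypersurfaces. arXiv:2004.09310.

\end{thebibliography}
\end{document}
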